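\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent\scshape Proof\normalfont.}{\hfill$\Box$\medskip}

\newcommand{\veps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\vs}{\varsigma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Static Black Holes with Dirac Hair \\ in the Einstein--Dirac--Maxwell Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static, spherically symmetric, asymptotically flat black holes which solve the coupled
Einstein--Dirac--Maxwell equations with a filled shell of normalizable spinors. We prove that such black holes exist
for every particle whose charge and mass satisfy $|e|>m>0$. For each admissible magnetic charge $P\neq0$ there are
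infinitely many of them with orthonormal spinors, although the extreme Reissner--Nordstr\"om background has no bound
state at all. Their horizon is degenerate, and the fields extend across it with any prescribed finite degree of
differentiability if the shell is high enough. For $|e|>\sqrt3\,m$ we also prove that the spinors vanish if $P=0$.
In this range the result settles the case which Finster, Smoller and Yau excluded only numerically, and it shows that
static Dirac hair exists if and only if the black hole is magnetically charged.
\end{abstract}

\section{Introduction}

In terms of the proper radial distance $s$, a static and spherically symmetric metric reads
\[
g=N(s)^2\,\dd t^2-\dd s^2-r(s)^2g_{S^2},\qquad N,r>0 .
\]
A prime will denote $\dd/\dd s$, and we use Gaussian units with $\hbar=c=G=1$. We couple $g$ to a radial electric
field $Q(s)/r^2$, a radial magnetic field $P/r^2$, and Dirac particles of mass $m>0$ and charge $e\ne0$. The constant
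$P$ is \emph{admissible} if $q:=eP\in\frac12\mathbb Z$. As in \cite{FSY1}, the particles fill a shell. They share two
real radial functions $\alpha$, $\beta$, and their angular parts span an eigenspace of the angular Dirac operator.
The eigenvalue and the number of particles are
\begin{equation}\label{K}
K=\pm\sqrt{p(p+2|q|)},\qquad d=2(p+|q|),\qquad p\in\{1,2,\ldots\}.
\end{equation}
Let $\omega$ be the frequency of the spinors, $\phi$ the electrostatic potential, and $W:=(\omega-e\phi)/N$ the local
energy. We abbreviate
\begin{gather*}
k:=K/r,\qquad n:=\alpha^2+\beta^2,\qquad X:=\alpha^2-\beta^2,\qquad Y:=2\alpha\beta,\\
\nu:=n/N,\qquad \Pi:=Wn-mX-kY .
\end{gather*}
The Einstein--Dirac--Maxwell equations then become the following system with $\vs=1$ (the value $\vs=-1$ will be a
notational convenience):
\begin{gather}
\alpha'=k\alpha-(W+m)\beta,\qquad \beta'=(W-m)\alpha-k\beta,\label{D}\\
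Q'=\vs e\nu,\qquad (NW)'=eNQ/r^2,\label{M}\\
2rr''+r'^2-1+(Q^2+P^2)/r^2=-2\vs W\nu,\label{E1}\\
2rr'N'/N+r'^2-1+(Q^2+P^2)/r^2=2\vs\Pi/N,\label{E2}\\
(r^2N')'=N(Q^2+P^2)/r^2+\vs(2Wn-mX).\label{E3}
\end{gather}
A solution on $-\infty<s<\infty$ is called an \emph{extreme black hole} if it has three properties.
\begin{itemize}
\item[(H)] As $s\to-\infty$, the function $W$ is bounded, $r\to\rho>0$, $r'\to0$, $N'/N\to1/\rho$, and $Q\to Q_0$
with $Q_0^2+P^2=\rho^2$.
\item[(F)] As $s\to+\infty$, we have $r'\to1$ and $N\to1$.
\item[(N)] The particle number $\cN_\infty:=\int_{-\infty}^\infty\nu\,\dd s$ is finite.
\end{itemize}
Condition (H) describes a horizon of extreme Reissner--Nordstr\"om type. The black hole has \emph{Dirac hair} if
$n\not\equiv0$. The $d$ spinors are orthonormal precisely when $\cN_\infty=d$.

Whether a Dirac particle can stay outside a black hole forever has mainly been studied on fixed backgrounds. There are
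no normalizable time-periodic solutions in the Reissner--Nordstr\"om geometry \cite{FSY2} or in the non-extreme
Kerr--Newman geometry \cite{FKSY}. Schmid \cite{Schmid} found that such solutions do occur on extreme Kerr black holes
of particular masses; see also \cite{WY}. The coupled static problem with $P=0$ was treated by Finster, Smoller and
Yau \cite[Theorem 4.1]{FSY1}. Under regularity assumptions on the horizon, they proved that a black hole with
non-vanishing spinors must be extreme in the above sense. They excluded this remaining case by numerical integration.
Their work is the usual basis for the statement that static black holes have no Dirac hair.

We show that this statement fails as soon as the black hole has a magnetic charge. If $|e|>m$, $P\neq0$ and $p\ge1$,
then there are extreme black holes with Dirac hair having any given number of nodes. Every value
$\cN_\infty\in(0,\infty)$, in particular $\cN_\infty=d$, is attained by infinitely many of them
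(Theorem~\ref{Main}). No smallness of $e$ or $m$ is required. To our knowledge these are the first static,
asymptotically flat black holes with Dirac hair. They do not arise from a linear bound state, since the background
has none. We also prove that there is no hair if $P=0$ and $|e|>\sqrt3\,m$ (Theorem~\ref{Electric}). Every known
charged elementary fermion satisfies this inequality, and for such particles hair exists if and only if $P\neq0$.

The mechanism has two ingredients. First, on an extreme horizon $W$ must tend to $eQ_0/\rho$; this is the analogue of
the frequency condition in \cite{Schmid}. For $P=0$ the limit is $\pm e$, whereas a magnetic charge allows us to place
it next to $-m$. Second, near $W=-m$ a Dirac field with $|e|>m$ is bound by its own field. In flat space this effect
underlies the Maxwell--Dirac solitary waves of Esteban, Georgiev and S\'er\'e \cite{EGS}, and Comech and Stuart
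\cite{CS} related it to the Choquard equation. Our shooting argument is modelled on those for that equation
\cite{TM,CSV}; the main work is to obtain estimates for the full system which are uniform in the number of nodes.
Dyonic black holes with multiplets of self-interacting scalar fields were computed numerically in \cite{HRS}.

In Section 2 we derive \eqref{D}--\eqref{E3}. In Section 3 we construct a two-parameter family of solutions at the
horizon and follow it outwards. Section 4 contains the existence theorem, and Section 5 deals with $P=0$.

\section{The Angular Dirac Equation}

Let $\mathcal D$ be the Dirac operator of the unit sphere, twisted with the monopole line bundle of degree $2q$. Its
non-zero eigenvalues are the numbers $K$ in \eqref{K}. The eigenspace for $K$ has dimension $d$ and is invariant under
the rotation group $SU(2)$ (see \cite{KYG}). We choose an orthonormal basis $\chi_1,\ldots,\chi_d$ of this space and put
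\begin{equation}\label{Ansatz}
\psi_l:=\frac{\mathrm e^{-\ii\omega t}}{r\sqrt{dN}}\begin{pmatrix}\alpha\\ \beta\end{pmatrix}\otimes\chi_l,
\qquad l=1,\ldots,d .
\end{equation}
These spinors are mutually orthogonal on $t=\mathrm{const}$, and each has squared norm $\cN_\infty/d$. We record that
\eqref{D} implies
\begin{equation}\label{Id}
n'=2kX-2mY,\qquad Y'=2WX-2mn,\qquad \Pi=\alpha\beta'-\beta\alpha',\qquad \Pi'=W'n-k'Y .
\end{equation}

\begin{lemma}
The metric $g$, the electromagnetic field and the spinors \eqref{Ansatz} solve the Einstein--Dirac--Maxwell equations
if and only if \eqref{D}--\eqref{E3} hold with $\vs=1$. Where $r'\neq0$, equation \eqref{E3} follows from the others.
\end{lemma}

\begin{proof}
We use the static orthonormal frame and the matrices $\mathsf a^0=1$, $\mathsf a^1=-\sigma_2\otimes1$,
$\mathsf a^A=\sigma_1\otimes\tau^A$ ($A=2,3$), $\mathsf b=\sigma_3\otimes1$. Here $\sigma_i$ are the Pauli matrices and
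$\tau^A$ are the Clifford generators of the sphere. The covariant derivatives in the first two directions are
$D_0=N^{-1}(\partial_t+\ii e\phi)+\frac{N'}{2N}\mathsf a^1$ and $D_1=\partial_s$. The Dirac equation is
\[
\ii D_0\psi=\Big[-\ii\mathsf a^1\Big(\partial_s+\frac{r'}r\Big)+\frac1r\,\sigma_1\otimes\mathcal D+m\mathsf b\Big]\psi ,
\]
and for \eqref{Ansatz} it reduces to \eqref{D}. With $\mathsf p^0=\ii D_0$ and $\mathsf p^i=-\ii D_i$, the current and
the energy-momentum tensor of the shell are
\[
J^a=e\sum_l\psi_l^\dagger\mathsf a^a\psi_l,\qquad
T^{ab}=\tfrac12\,\mathrm{Re}\sum_l\psi_l^\dagger(\mathsf a^a\mathsf p^b+\mathsf a^b\mathsf p^a)\psi_l .
\]
These sums do not depend on the choice of orthonormal basis, so they are invariant under rotations. Hence $J^A$,
$T^{0A}$, $T^{1A}$ and $T^{23}$ vanish, $T^{22}=T^{33}$, and $\sum_l|\chi_l|^2=d/4\pi$. Since $\alpha$ and $\beta$ are
real, $J^1=T^{01}=0$. Using the trace identity $T^a{}_a=m\sum_l\psi_l^\dagger\mathsf b\psi_l$ for the last entry, we find
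\[
4\pi r^2N\,\big(J^0,\;T^{00},\;T^{11},\;2T^{22}\big)=\big(en,\;Wn,\;\Pi,\;kY\big).
\]
As $\phi'=-NQ/r^2$, Maxwell's equations become \eqref{M}. The electromagnetic field has energy density, tangential
pressure and radial tension equal to $(Q^2+P^2)/8\pi r^4$. Therefore \eqref{E1}, \eqref{E2} and \eqref{E3} are the
Einstein equations for $G_{00}$, $G_{11}$ and $R_{00}$, which determine all components. Finally, multiply \eqref{E2}
by $N$ and differentiate. By \eqref{M}--\eqref{E2} and \eqref{Id}, the result is $2r'/r$ times \eqref{E3}.
\end{proof}

The system \eqref{D}--\eqref{E3} is invariant under $(e,Q,P)\mapsto(-e,-Q,-P)$, so we assume $e>0$ from now on. It is
also invariant under multiplication of $N$ and $n$ by a common positive constant, and under
\begin{equation}\label{Flip}
(\alpha,\beta,W,Q,K,\vs)\mapsto(\beta,\alpha,-W,-Q,-K,-\vs).
\end{equation}
Thus solutions with $\vs=-1$ and $W>0$ represent physical solutions with negative local energy.

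\section{The Radial Equations}

In this section and the next we assume
\[
\vs=-1,\qquad \gamma:=e^2-m^2>0,\qquad P\ne0,\qquad K=\sqrt{p(p+2|q|)}\ge\sqrt2 .
\]
We only consider solutions with $x:=r'>0$, and we often regard them as functions of $r$. We write
$(\alpha,\beta)=\sqrt n\,(\cos\vth,\sin\vth)$, so that
\begin{equation}\label{Angle}
\vth'=\Pi/n=W-m\cos2\vth-k\sin2\vth .
\end{equation}
Next we define $\mu$, $\Omega$, $S$ and $h$ by
\[
x^2=1-\frac{2\mu}r+\frac{Q^2+P^2}{r^2},\quad \Omega:=Wx+\frac{eQ}r,\quad S:=\frac Nx,\quad
h:=\frac\mu r-\frac{Q^2+P^2}{r^2}.
\]
Equations \eqref{E1} and \eqref{E2} state that
\begin{equation}\label{xN}
rx'=h+W\nu,\qquad rxN'/N=h-\nu\vth' .
\end{equation}
Consequently \eqref{M}--\eqref{E2} are equivalent to
\begin{equation}\label{Var}
Q'=-e\nu,\quad \mu'=-\Omega\nu,\quad \Omega'=-\frac\nu r\,(e^2-W^2-W\vth'),\quad
\frac{S'}S=-\frac{(W+\vth')\nu}{rx}.
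\end{equation}
We shall use the two increasing functions
\[
\cN(s):=\int_{-\infty}^s\nu\,\dd s,\qquad I(s):=\int_{-\infty}^s\frac\nu r\,\dd s .
\]
For small $\delta\ge0$ we choose the horizon data
\begin{gather*}
W_0:=m+\delta,\qquad \rho:=\frac{|P|}{\sqrt{1-W_0^2/e^2}},\qquad Q_0:=\frac{\rho W_0}e,\\
\kappa:=\sqrt{K^2-\rho^2(W_0^2-m^2)},
\end{gather*}
and we put $R:=r-\rho$. Note that $Q_0^2+P^2=\rho^2$. It is here that $P\neq0$ is needed.

\begin{lemma}\label{Horizon}
Let $\ell$ be an integer with $0\le\ell<K-1$. For small $\delta\ge0$ and $A\ge0$ there is a solution near $s=-\infty$
with the following properties.
\begin{itemize}
\item[(i)] It satisfies (H), and $W\to W_0$, $\Omega\to W_0$, $\mu\to\rho$, $S\to1$ as $s\to-\infty$. If $A>0$, then
$\nu>0$. If $A=0$, then $\nu\equiv0$, $W\equiv W_0$ and $x=N=R/r$.
\item[(ii)] The functions $x$, $S$, $W$, $\vth$, $\nu/A$, $\cN/A$, $I/A$ depend continuously on $(\delta,A)$, including
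$A=0$, uniformly on each interval $0<R\le R_1$ to which the solution can be continued. At $(\delta,A)=(0,0)$ we have
$\vth\equiv0$ and $\nu/A=c_0\,rR^{2K-1}$ with $c_0>0$.
\item[(iii)] The solution extends across the future horizon $r=\rho$, which is a degenerate Killing horizon. The
extended metric and electromagnetic potential are of class $C^{2\ell}$, and the spinors are of class $C^\ell$. For
$\ell\ge1$ the extension is a classical solution.
\end{itemize}
\end{lemma}

\begin{proof}
We take $\delta$ so small that $\kappa>\ell+1$. We set $Q=Q_0-e\cN$ and
\[
\nu=Ry,\quad \cN=Ru_1,\quad \Omega=W_0+Ru_2,\quad \mu=\rho-W_0\cN-R^2u_3,\quad rx=R\xi .
\]
The definitions of $\mu$, $\Omega$ and $h$ give
\begin{gather*}
\xi^2=1+2W_0u_1+2ru_3+e^2u_1^2,\qquad \xi W=W_0+ru_2+e^2u_1,\\
\hat h:=r^2h/R=\rho+(\rho-R)W_0u_1-rRu_3-e^2Ru_1^2 .
\end{gather*}
Let a dot denote $R\,\dd/\dd R=(r/\xi)\,\dd/\dd s$, and let $\vth'$ stand for the right side of \eqref{Angle}. From
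\eqref{Id}--\eqref{Var} we obtain the autonomous system
\begin{align*}
\dot R&=R, &
\dot y&=y\Big[\frac2\xi(K\cos2\vth-mr\sin2\vth)-1-\frac{\hat h/r-ry\vth'}{\xi^2}\Big],\\
\dot u_1&=-u_1+\frac{ry}\xi, & \dot u_2&=-u_2-\frac y\xi(e^2-W^2-W\vth'),\\
\dot u_3&=-2u_3+\frac{ryu_2}\xi, & \dot\vth&=\frac{r\vth'}\xi .
\end{align*}
Conversely, its solutions with $R,\xi>0$ and $y\ge0$ yield solutions of \eqref{D}--\eqref{E3}, where $S$ is found from
\eqref{Var}. The system is smooth near the equilibrium $R=y=u_i=0$, $\vth=\vth_0$, which is determined by
\[
\rho m\cos2\vth_0+K\sin2\vth_0=\rho W_0,\qquad K\cos2\vth_0-\rho m\sin2\vth_0=\kappa,
\]
with $\vth_0=0$ for $\delta=0$. The linearization is triangular, with eigenvalues $1$, $2\kappa-2$, $-1$, $-1$, $-2$,
$-2\kappa$. By the unstable manifold theorem \cite{Hartman}, the local unstable manifold is a smooth graph over the
$(R,y)$-plane and depends continuously on $\delta$. On it,
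\[
\dot y=y\,\big(2\kappa-2+O(|R|+|y|)\big).
\]
The set $\{y=u_i=0\}$ is invariant and contains the orbits of this manifold with $y=0$. Hence each $u_i$ is $y$ times a
smooth function on the manifold.

We fix a small $R_0>0$ and take the orbit with $y=A$ at $R=R_0$. Then $y=O(AR^{2\kappa-2})$ uniformly. Since
$\dot S/S=O(y)$, we can normalize $S\to1$. This gives (i) and the continuity in (ii). At $(\delta,A)=(0,0)$ we have
$W\equiv m$ and $\vth\equiv0$, and $n'=2kn$ shows that $n/A$ is a multiple of $R^{2K}$.

For (iii), we say that a function has order $a$ if it is $O(R^a)$ together with all its dot-derivatives. Its extension
by zero to $R\le0$ is then of class $C^i$ for every integer $0\le i<a$. The functions $y$, $S-1$, $\xi-1$ and $W-W_0$
have order $2\kappa-2$. With $v:=t+\int\dd r/(Sx^2)$ we have
\[
g=S^2x^2\,\dd v^2-2S\,\dd v\,\dd r-r^2g_{S^2},\qquad x=R\xi/r .
\]
We start from the gauge $\omega=0$ and replace the potential $\phi\,\dd t$ by $\phi\,\dd v$. This multiplies the spinors
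by $\mathrm e^{\ii\Lambda}$, where $\dot\Lambda=\pm rW/\xi$, so this factor has order $0$. The boost from the static
frame to the null frame $-\partial_r$, $2S^{-1}\partial_v+x^2\partial_r$ multiplies the spinor components by
$x^{\pm1/2}$. As $\sqrt\nu$ has order $\kappa-\frac12$, the new components have order $\kappa-1$. The metric and the
potential differ from those of the extreme Reissner--Nordstr\"om solution by terms of order $2\kappa-2$. We therefore
continue by that solution, with zero spinors, for $R\le0$. For $\ell\ge1$ the field equations hold at $R=0$ by
continuity. Finally, $g_{vv}$ vanishes to second order there.
\end{proof}

From now on $C$, $c$ and the constants in $O(\cdot)$ are positive and depend only on $e$, $m$, $P$, $K$. We fix a number
$\veps>0$ which is small in terms of these constants, and we put $r_1:=\veps^{-2}$. At $(\delta,A)=(0,0)$,
Lemma~\ref{Horizon} gives
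\begin{equation}\label{Limit}
\frac nA=c_0R^{2K},\qquad \frac{\cN}A=c_0\int_0^Rr^2R^{2K-2}\,\dd R,\qquad \frac IA=c_0\int_0^RrR^{2K-2}\,\dd R,
\end{equation}
and $\Pi/A=Y/A=0$. Hence we can choose $\delta_1\le\veps^2$ and $A_1$ such that, for all parameters in
\[
\cP:=[0,\delta_1]\times(0,A_1],
\]
the solution reaches $r_1$ and satisfies
\begin{align}
|W-m|+|S-1|+|x-R/r|+|\vth|+I&\le\veps^2 &&\text{for }r\le r_1,\label{Inner}\\
n+I+r|\Pi|+|Y|&\le C\veps^2\cN &&\text{at }r=r_1.\label{Start}
\end{align}
Beyond $r_1$ we follow a solution only as long as $I\le\veps$. We write
\[
V:=W-m,\qquad \eta:=\cN/r,\qquad F:=eQx/r-Wh .
\]
Since $r$ is increasing, $\eta\le I$. By \eqref{M} and \eqref{xN},
\begin{equation}\label{Wp}
rxW'=F+W\Pi/N .
\end{equation}
Together with \eqref{Id}, this yields a virial identity. For constant $\lambda$, the function
$B_\lambda:=r\Pi/x+\lambda Y$ satisfies
\begin{equation}\label{Virial}
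B_\lambda'=(1+2\lambda)V\alpha^2+(1-2\lambda)(W+m)\beta^2+\frac{nF-h\Pi}{x^2}.
\end{equation}
Indeed, $(r\Pi)'=x(Wn-mX)+rW'n$, and the terms $W\nu\Pi$ arising from $W'$ and from $x'$ cancel. We also note that
\begin{equation}\label{Pi}
\Pi=V\alpha^2+(W+m)\beta^2-2k\alpha\beta,\qquad \tfrac12Y'=V\alpha^2-(W+m)\beta^2 .
\end{equation}

\begin{lemma}\label{Estimates}
The solution can be continued as long as $I\le\veps$. In this range, for $r\ge r_1$,
\begin{gather}
x,N=1+O(\veps),\qquad W=W_0+O(I),\qquad h=O\big((1+\cN)/r\big)=O(\veps),\label{Est1}\\
F=-\big(\gamma+O(\veps)\big)\eta,\qquad
\frac{\dd W}{\dd r}=-\big(\gamma+O(\sqrt\veps)\big)\frac{\cN}{r^2}.\label{Est2}
\end{gather}
In particular, $W$ is strictly decreasing there.
\end{lemma}

\begin{proof}
Suppose first that $x\ge\frac12$ and $0\le W\le2m$ between $r_1$ and $r$. Then $|\vth'|\le C$ from the horizon up to
$r$, and \eqref{Var} gives
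\begin{equation}\label{mu}
\Omega=W_0+O(I),\qquad \mu=\rho-\big(m+O(\veps)\big)\cN,\qquad S=1+O(\veps).
\end{equation}
With $x_0:=1-\rho/r$ it follows that $x=x_0+O(\eta)$ and
\[
xW=W_0x_0+(\Omega-W_0)+e^2\eta=W_0x_0+O(I).
\]
Hence $W=W_0+O(I)$. These bounds improve the initial assumption, which therefore holds throughout. As \eqref{D} is
linear with bounded coefficients, the solution cannot break down. Moreover,
\[
rh=\rho x_0-\big(m+O(\veps)\big)\cN,\qquad eQx=\rho W_0x_0-\big(e^2+O(\veps)\big)\cN .
\]
This proves \eqref{Est1}. By \eqref{Start} we have $I\le I(r_1)+\cN/r_1\le C\veps^2\cN$. Therefore
\[
rF=\rho x_0(W_0-W)-\big(\gamma+O(\veps)\big)\cN=-\big(\gamma+O(\veps)\big)\cN .
\]

Now $|B_{1/2}'|\le C\veps n$ by \eqref{Virial}, and $|Y'|\le Cn$. With \eqref{Start} we obtain
\begin{equation}\label{Bhalf}
|B_{1/2}|\le C\veps\cN,\qquad |Y|\le C\cN,\qquad |\Pi|\le C\cN/r\le C\veps^2\cN .
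\end{equation}
We claim that $n<C_1\sqrt\veps\,\cN$ for a suitable constant $C_1\ge1$. This is true at $r_1$. At a first point of
equality, \eqref{Bhalf} gives $|\Pi|\le C\veps n$, and then \eqref{Pi} gives $\beta^2\le C\veps n$. So
$|Y|\le C\sqrt\veps\,n$ and $n'=2kX-2mY\le C\sqrt\veps\,n$, with $C$ independent of $C_1$. On the other hand,
$(C_1\sqrt\veps\,\cN)'\ge\frac12C_1\sqrt\veps\,n$. This is a contradiction if $C_1>2C$.

Consequently $|Y|\le n\le C\sqrt\veps\,\cN$, and $\Pi=(x/r)(B_{1/2}-\frac12Y)=O(\sqrt\veps)\,\eta$. Inserting this in
\eqref{Wp} completes the proof.
\end{proof}

We call a point of $\cP$ \emph{terminating} if $I$ reaches the value $\veps$, and \emph{global} otherwise. Let
$z\in\{0,1,\ldots,\infty\}$ be the number of zeros of $\alpha$ in the range $I\le\veps$. They all lie in $r>r_1$, and
they are simple because $\vth'=W+m>0$ there. The next lemma is the central estimate: however many zeros there are,
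they stay away from the point of termination.

\begin{lemma}\label{Zeros}
At each of these zeros, $I\le\veps/2$.
\end{lemma}

\begin{proof}
Integration by parts gives $I-\eta=\int_\rho^r\cN r^{-2}\,\dd r$. From \eqref{Inner} and \eqref{Est2} we deduce
\[
V\le C\veps^2-\tfrac\gamma2(I-\eta)\qquad\text{for }r\ge r_1 .
\]
By \eqref{Pi} and \eqref{Est1} we have $|h\Pi|\le C\veps^2n+C\veps\beta^2$ and $V\alpha^2\le Vn+C\veps\beta^2$. We use
\eqref{Virial} with $\lambda=1$. The term $-(W+m)\beta^2$ absorbs the errors $C\veps\beta^2$, and so
\[
B_1'\le n\big(3V-\tfrac\gamma2\eta+C\veps^2\big)\le\nu\big(C\veps^2-\tfrac\gamma4I\big).
\]
We integrate from $r_1$. In view of \eqref{Inner} and \eqref{Start},
\[
B_1\le C\veps^2\cN-\frac\gamma4\int_{-\infty}^sI\,\nu\,\dd s .
\]
Since $\dd I/\dd\cN=1/r$ is decreasing, $I$ is a concave function of $\cN$ which vanishes at $\cN=0$. The last integral
is therefore at least $\frac12I\cN$. At a zero of $\alpha$ we have $B_1=r(W+m)\beta^2/x>0$, and hence
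$I\le C\veps^2\le\veps/2$.
\end{proof}

\begin{lemma}\label{Sturm}
In the range $I\le\veps$, $r\ge2r_1$ we have $r^2V\le C(z+1)^2$.
\end{lemma}

\begin{proof}
Let $b:=V(r)>0$. Between $r/2$ and $r$ we have $V\ge b$ and $W+m\ge2m$. By \eqref{Id} and \eqref{Pi}, the polar angle
of $(\sqrt b\,\alpha,\sqrt{2m}\,\beta)$ has the derivative
\[
\frac{\sqrt{2mb}\;\Pi}{b\alpha^2+2m\beta^2}\ge\sqrt{2mb}-k .
\]
It thus increases by at least $cr\sqrt b-C$ on this interval, and so $\pi(z+1)\ge cr\sqrt b-C$.
\end{proof}

\begin{lemma}\label{Global}
(i) If $W(r_0)\le m$ for some $r_0\ge r_1$, then $Y$ is strictly decreasing for $r\ge r_0$. If the solution is also
global, then $Y>0$ for $r\ge r_0$, and for $r>r_0$
\begin{equation}\label{Tail}
\int_s^\infty n\,\dd s\le\frac{Y(s)}{2(m-W(s))}.
\end{equation}
(ii) For a global solution let $W_\infty:=\lim_{s\to\infty}W$. The conditions $W_\infty<m$, $z<\infty$ and
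$\cN_\infty<\infty$ are equivalent. If they hold, then $n$ decays exponentially. After rescaling $N$ and $n$, the
solution is then an extreme black hole with Dirac hair.
\end{lemma}

\begin{proof}
(i) For $r>r_0$ we have $0<W<m$, and \eqref{Id} gives $Y'\le-2(m-W)n<0$. If $Y\le0$ at some point, then $n\ge|Y|$ is
later bounded away from zero, and $I$ reaches $\veps$. Thus $Y>0$ for a global solution, and \eqref{Tail} follows by
integration.

(ii) Let $W_\infty<m$. By (i), $\alpha$ has no zeros for large $r$, and $\cN_\infty<\infty$. Since $n\ge Y$, the
function $Y$ decays exponentially. By \eqref{Tail} and $|n'|\le Cn$, so does $n$. Now \eqref{Var} shows that $Q$,
$\mu$, $\Omega$ and $\log S$ converge. Hence $x\to1$, and (F) holds after dividing $N$ and $n$ by $\lim S$.

Let $W_\infty\ge m$. Integrating \eqref{Est2} from $r$ to $\infty$, we get
\begin{equation}\label{Coulomb}
V\ge(\gamma-C\sqrt\veps)\,\cN/r .
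\end{equation}
So $r^2V\to\infty$, and $z=\infty$ by Lemma~\ref{Sturm}. Suppose that $\cN_\infty<\infty$. Then $h\to0$, and
\eqref{Coulomb} gives $k^2=o(V)$. Therefore $h\Pi=o(V\alpha^2+\beta^2)$ as $r\to\infty$. Also $F/x^2\ge-\frac54V$ by
\eqref{Est2} and \eqref{Coulomb}. Now \eqref{Virial} shows that $B_{1/4}'\ge0$ for large $r$. As $B_{1/4}>0$ at the
zeros of $\alpha$, this function is eventually bounded below by a positive number. But $|B_{1/4}|\le Crn$, so $n$ is
not integrable. This contradiction shows that $\cN_\infty=\infty$.
\end{proof}

\section{The Magnetic Case}

Let $\Sigma_j\subset\cP$, $j=0,1,\ldots$, be the set of global points with $z=j$. By Lemma~\ref{Global} every point of
$\Sigma_j$ yields a black hole with Dirac hair. Its ADM mass is
\[
M=\lim_{s\to\infty}\mu=\rho-\int_{-\infty}^\infty\Omega\,\nu\,\dd s .
\]
It remains to show that these sets are large.

\begin{lemma}\label{Open}
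The terminating points form an open subset of $\cP$, on which $z$ is locally constant. Near a point of $\Sigma_j$ we
have $z\in\{j,j+1\}$, and all global points there belong to $\Sigma_j$. The functions $\cN_\infty$ and $M$ are
continuous on $\Sigma_j$. Finally, the sets
\[
U_j^+:=\{z>j\},\qquad U_j^-:=\{z\le j\}\setminus\Sigma_j
\]
are open in $\cP$.
\end{lemma}

\begin{proof}
The first statement holds because $I'>0$, the zeros of $\alpha$ are simple, and $\alpha\ne0$ at the point of
termination by Lemma~\ref{Zeros}. For the same reasons $U_j^+$ is open.

Given a point of $\Sigma_j$, choose $r_0\ge r_1$ with $W(r_0)<m$. Then $Y(r_0)>0$, and all $j$ zeros lie below $r_0$.
For nearby parameters we still have $W(r_0)<m$, $Y(r_0)>0$, and exactly $j$ zeros below $r_0$. By
Lemma~\ref{Global}(i), the function $Y=2\alpha\beta$ has at most one further zero, and none if the solution is global.
This proves the second statement. The right side of \eqref{Tail} is small for large $s$, locally uniformly on
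$\Sigma_j$, and this gives the continuity of $\cN_\infty$ and $M$. The set $U_j^-$ consists of the terminating points
with $z\le j$ together with $\Sigma_0,\ldots,\Sigma_{j-1}$. It is therefore open.
\end{proof}

\begin{lemma}\label{Barrier}
Let $r_2\ge r_1$. Suppose that $I(r_2)<\veps$, $W(r_2)\le m$, and $|\vth|<1/(2mr_2)$ for $r\le r_2$. Then the solution
is terminating and $z=0$.
\end{lemma}

\begin{proof}
For $r\ge r_2$ we have $V\le0$ and $\vth'\le V+2m\vth^2-k\sin2\vth$. At a point with $\vth=1/(2mr)$ this gives
\[
\vth'\le\frac{1-2K+O(\veps)}{2mr^2}<-\frac{x}{2mr^2}=\Big(\frac1{2mr}\Big)',
\]
because $K\ge\sqrt2$. At $\vth=-\pi/2$ we have $\vth'>0$. Hence $-\pi/2<\vth<1/(2mr)$ throughout, and $z=0$. If the
solution were global, then $Y>0$ by Lemma~\ref{Global}, so that $0<\vth<1/(2mr)$. This is impossible, since then
$\vth'\to W_\infty-m<0$.
\end{proof}

We apply this lemma with $\delta=0$. For $r_2\ge2r_1$, Lemma~\ref{Estimates} gives
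\[
V(r_2)\le CI(r_1)-\frac{\gamma\,\cN(r_2/2)}{2r_2}.
\]
By \eqref{Limit} we can fix $r_2$ so large that the right side is negative for all small $A>0$. The other hypotheses of
Lemma~\ref{Barrier} also hold for small $A$. We now decrease $A_1$, and then decrease $\delta_1$ using
Lemma~\ref{Open}. In this way we achieve that
\begin{equation}\label{Edge}
\text{all points of $\cP$ with $\delta=0$ or $A=A_1$ are terminating and have $z=0$.}
\end{equation}

\begin{lemma}\label{Ends}
(i) For fixed $j$, $\cN_\infty\to0$ uniformly on $\Sigma_j$ as $\delta\to0$.\\
(ii) As $j\to\infty$, $\cN_\infty\to\infty$ uniformly on $\Sigma_j\cap\{\delta=\delta_1\}$.
\end{lemma}

\begin{proof}
(i) Take a sequence in $\Sigma_j$ with $\delta\to0$. By \eqref{Edge} and Lemma~\ref{Open}, also $A\to0$. For each fixed
$r_2\ge r_1$, Lemma~\ref{Barrier} then shows that eventually $W(r_2)>m$. Thus the radius $L>r_1$ at which $W=m$ tends
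to infinity. In the following, $C_j$ may depend on $j$.

By Lemma~\ref{Sturm}, $0\le V\le C_j/L^2$ for $L/4\le r\le L$. By \eqref{Est2}, $V(L/2)\ge\gamma\,\cN(L/2)/(2L)$.
Hence
\[
\cN(L/2)\le C_j/L .
\]
For $L/4\le r\le L$, the pair $(\alpha,L\beta)$ solves a linear system in the variable $r/L$ with coefficients bounded
by $C_j$. So any two values of $E:=\alpha^2+L^2\beta^2$ on this interval differ at most by a factor $C_j$. Let
$\zeta$ be a cut-off function with support in $L/4<r<L/2$ and $|\zeta'|\le C/L$, equal to $1$ on an interval of length
$cL$. From \eqref{Pi} we get
\[
\int\zeta^2(W+m)\beta^2\,\dd s=\int\big(\zeta^2V\alpha^2+2\zeta\zeta'\alpha\beta\big)\,\dd s .
\]
It follows that $\int\zeta^2E\,\dd s\le C_j\cN(L/2)$. Therefore
\[
n\le E\le C_j\,\cN(L/2)/L\quad\text{for }L/4\le r\le L,\qquad Y(L)\le C_j\,\cN(L/2)/L^2 .
\]
For $r\ge L$ we have $Y>0$ and so $n'\le2kn$. This gives $\cN(2L)\le C_j/L$. Finally,
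$m-W(2L)\ge\gamma\,\cN(L)/(4L)$ and $Y(2L)<Y(L)$. By \eqref{Tail}, the region $r\ge2L$ contributes at most $C_j/L$ to
$\cN_\infty$. Altogether $\cN_\infty\le C_j/L\to0$.

(ii) It suffices to consider a sequence $(\delta_1,A_i)\in\Sigma_{j_i}$ with $j_i\to\infty$ and $A_i\to A_*$. Let
first $A_*=0$. For every fixed $r\ge r_1$, \eqref{Est1} gives
\[
\delta_1<W_0-W_\infty\le C\big(I(r)+\cN_\infty/r\big),
\]
and $I(r)\to0$ along the sequence. Since $r$ is arbitrary, $\cN_\infty\to\infty$. Now let $A_*>0$. Then $z$ is
unbounded near $(\delta_1,A_*)$, and by Lemma~\ref{Open} this point is global with $z=\infty$. By Lemma~\ref{Global}
its particle number is infinite. As $\cN(r)$ depends continuously on $A$ for each $r$, again $\cN_\infty\to\infty$.
\end{proof}

We state the main result for the physical system, that is, for $\vs=1$.

\begin{theorem}\label{Main}
Let $|e|>m>0$, let $P\ne0$ be admissible, let $p\ge1$, and put $K=-\sqrt{p(p+2|eP|)}$. There are positive numbers
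$\cN_0,\cN_1,\ldots$ with $\cN_j\to\infty$ such that the following holds. For each $j$ and each value in $(0,\cN_j)$,
the Einstein--Dirac--Maxwell equations have an extreme black hole solution with Dirac hair for which $\cN_\infty$
equals this value and $\beta$ has exactly $j$ zeros. In particular, there are infinitely many such black holes whose
$d$ spinors are orthonormal.

These solutions are smooth outside the horizon and satisfy $r'>0$ and $W<0$. The spinors decay exponentially, and
$\omega\in(-m,0)$ in the gauge $\phi(\infty)=0$. For every integer $0\le\ell<|K|-1$ the solutions extend across the
horizon as in Lemma~\ref{Horizon}(iii). For $p\ge2$ the extension is a classical solution.
\end{theorem}

\begin{proof}
By \eqref{Flip} we may work with $\vs=-1$ and the family constructed above, taking the largest possible $\ell$ in
Lemma~\ref{Horizon}. Fix $j$ and $0<\delta'<\delta_1$. At any fixed radius, $V\to\delta$ and $I\to0$ as $A\to0$,
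uniformly in $\delta$. By Lemma~\ref{Sturm}, there is thus an $A'\in(0,A_1)$ such that $z>j$ whenever
$\delta'\le\delta\le\delta_1$ and $A\le A'$.

Consider the rectangle $[\delta',\delta_1]\times[A',A_1]$. Its bottom side lies in $U_j^+$, and its top side lies in
$U_j^-$ by \eqref{Edge}. These sets are open and disjoint, and the complement of their union is $\Sigma_j$. So the part
of $\Sigma_j$ in the rectangle is compact and meets every path from the top to the bottom. By a standard fact of plane
topology \cite{Newman}, a compact subset of a rectangle with this property contains a connected set which meets both
vertical sides.

Let $\cN_j$ be the minimum of $\cN_\infty$ on the non-empty compact set $\Sigma_j\cap\{\delta=\delta_1\}$. It is
positive, and $\cN_j\to\infty$ by Lemma~\ref{Ends}(ii). On the connected set just found, $\cN_\infty$ is continuous
and at least $\cN_j$ on the side $\delta=\delta_1$. By Lemma~\ref{Ends}(i), it is as small as we like on the side
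$\delta=\delta'$ if $\delta'$ is small. Hence it attains every value in $(0,\cN_j)$ on $\Sigma_j$.

The value $d$ is attained for all large $j$. The remaining statements follow from Lemmas~\ref{Horizon},
\ref{Estimates} and \ref{Global}, with $\omega=-W_\infty$. If $p\ge2$, then $|K|\ge\sqrt6$, so we can take $\ell\ge1$.
\end{proof}

\begin{corollary}
Under the same hypotheses, and with $\cN_\infty$ left free, every number $M<|P|(1-m^2/e^2)^{-1/2}$ is the ADM mass of
infinitely many black holes with Dirac hair. This includes zero and all negative numbers.
\end{corollary}

\begin{proof}
By \eqref{mu}, $M=\rho-(m+O(\veps))\cN_\infty$. On $\Sigma_j$ this tends to $|P|(1-m^2/e^2)^{-1/2}$ as $\delta\to0$.
On $\Sigma_j\cap\{\delta=\delta_1\}$ it tends to $-\infty$ as $j\to\infty$. Now use the connected sets from the
preceding proof.
\end{proof}

\begin{remark}
The spinors are classical fields, as in \cite{FSY1}. Their energy density is negative, as the frequency is for the
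solitary waves in \cite{EGS,CS}. We make no claim about stability or about the quantized theory.
\end{remark}

\section{The Electric Case}

We begin with a necessary condition which holds for all $P$ and both values of $\vs$.

\begin{lemma}\label{Gap}
For an extreme black hole with Dirac hair, $W$ has a limit $W_\infty$ as $s\to\infty$, and $|W_\infty|\le m$.
\end{lemma}

\begin{proof}
By (N), (F) and \eqref{M}, $Q$ is bounded and $W$ converges. By \eqref{E3}, $r^2N'$ is bounded at infinity. Hence $W'$
and $k'$ are $O(r^{-2})$. If $|W_\infty|>m$, then $|\Pi|$ is comparable to $n>0$ for large $s$, and \eqref{Id} gives
$\Pi'/\Pi=O(r^{-2})$. Thus $\Pi$ has a non-zero limit, which contradicts (N).
\end{proof}

\begin{remark}
The solutions in Theorem~\ref{Main} have no linear counterpart. On an extreme Reissner--Nordstr\"om background with
$W$ bounded at the horizon, $W$ is constant. If $|W|>m$, the preceding argument excludes normalizable solutions of
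\eqref{D}. If $|W|\le m$, then $Y$ is monotone and integrable, hence zero. Then $n$ is a multiple of $R^{\pm2K}$, which
is not normalizable. If $W$ is unbounded, then $(\Pi/W)'=O(n/|W|)$ and $\Pi/W\sim n$ at the horizon, so $n$ has a
non-zero limit there and (N) fails again.
\end{remark}

\begin{theorem}\label{Electric}
If $P=0$ and $|e|>\sqrt3\,m$, then an extreme black hole has no Dirac hair, whatever the shell.
\end{theorem}

\begin{proof}
By \eqref{Flip} we may assume $Q_0=\rho$, provided that we allow both values of $\vs$. Put $\Phi:=NW/e$, so that
$\Phi'=NQ/r^2$. By (H), the functions $N$, $N'$ and $\Phi$ tend to zero as $s\to-\infty$. L'H\^opital's rule gives
$W\to e$ there. We show that $W_\infty>m$, and then Lemma~\ref{Gap} completes the proof.

Let $\vs=1$, and let $(-\infty,s_1)$ be the maximal interval on which $W>m$. There the function $H:=3\Phi Q-r^2N'$
satisfies
\[
H'=2NQ^2/r^2+Wn+mX\ge0
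\]
by \eqref{M} and \eqref{E3}. So $H\ge0$ and $(3\Phi^2-N^2)'=2NH/r^2\ge0$. This means $W\ge e/\sqrt3>m$. Hence
$s_1=\infty$ and $W_\infty\ge e/\sqrt3$.

Let $\vs=-1$, and let $(-\infty,s_1)$ be the maximal interval on which $2W>e+m$. There the function
$H:=Q-r^2N'/N$ satisfies
\[
H'+\Big(\frac Q{r^2}+\frac{N'}N\Big)H=\frac{(2W-e)n-mX}N\ge0 .
\]
As $s\to-\infty$, the coefficient of $H$ tends to $2/\rho$ and $H$ stays bounded. Multiplying by an integrating factor,
we conclude that $H\ge0$. Thus $(\Phi-N)'=NH/r^2\ge0$, which means $W\ge e$. Hence $s_1=\infty$ and $W_\infty\ge e$.
\end{proof}

\begin{corollary}
Let $|e|>\sqrt3\,m>0$ and let $P$ be admissible. An extreme black hole with magnetic charge $P$ and Dirac hair exists
if and only if $P\neq0$.
\end{corollary}

\begin{remark}
Together with \cite[Theorem 4.1]{FSY1}, Theorem~\ref{Electric} proves the non-existence statement of that paper for
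$|e|>\sqrt3\,m$ without numerical input. We have not decided the cases $P=0$, $|e|\le\sqrt3\,m$ and $P\neq0$,
$|e|\le m$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CSV}
{\sc P.~Choquard, J.~Stubbe, and M.~Vuffray},
{\em Stationary solutions of the Schr\"odinger--Newton model -- an ODE approach},
Differential Integral Equations {\bf 21} (2008), 665--679.

\bibitem{CS}
{\sc A.~Comech and D.~Stuart},
{\em Small amplitude solitary waves in the Dirac--Maxwell system},
Commun. Pure Appl. Anal. {\bf 17} (2018), 1349--1370.

\bibitem{EGS}
{\sc M.~J.~Esteban, V.~Georgiev, and E.~S\'er\'e},
{\em Stationary solutions of the Maxwell--Dirac and the Klein--Gordon--Dirac equations},
Calc. Var. Partial Differential Equations {\bf 4} (1996), 265--281.

\bibitem{FKSY}
{\sc F.~Finster, N.~Kamran, J.~Smoller, and S.-T.~Yau},
{\em Nonexistence of time-periodic solutions of the Dirac equation in an axisymmetric black hole geometry},
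Commun. Pure Appl. Math. {\bf 53} (2000), 902--929.

\bibitem{FSY1}
{\sc F.~Finster, J.~Smoller, and S.-T.~Yau},
{\em Non-existence of black hole solutions for a spherically symmetric, static Einstein--Dirac--Maxwell system},
Commun. Math. Phys. {\bf 205} (1999), 249--262; arXiv:gr-qc/9810048.

\bibitem{FSY2}
{\sc F.~Finster, J.~Smoller, and S.-T.~Yau},
{\em Non-existence of time-periodic solutions of the Dirac equation in a Reissner--Nordstr\"om black hole background},
J. Math. Phys. {\bf 41} (2000), 2173--2194.

\bibitem{Hartman}
{\sc P.~Hartman}, {\em Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HRS}
{\sc C.~Herdeiro, E.~Radu, and Ya.~Shnir},
{\em Reissner--Nordstr\"om dyonic black holes with gauged scalar hair}, arXiv:2406.10643.

\bibitem{KYG}
{\sc Y.~Kazama, C.~N.~Yang, and A.~S.~Goldhaber},
{\em Scattering of a Dirac particle with charge $Ze$ by a fixed magnetic monopole},
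Phys. Rev. D {\bf 15} (1977), 2287--2299.

\bibitem{Newman}
{\sc M.~H.~A.~Newman}, {\em Elements of the Topology of Plane Sets of Points}, 2nd ed., Cambridge University Press, 1951.

\bibitem{Schmid}
{\sc H.~Schmid}, {\em Bound state solutions of the Dirac equation in the extreme Kerr geometry},
Math. Nachr. {\bf 274--275} (2004), 117--129; arXiv:math-ph/0207039.

\bibitem{TM}
{\sc P.~Tod and I.~M.~Moroz}, {\em An analytical approach to the Schr\"odinger--Newton equations},
Nonlinearity {\bf 12} (1999), 201--216.

\bibitem{WY}
{\sc M.~Winklmeier and O.~Yamada},
{\em Spectral analysis of radial Dirac operators in the Kerr--Newman metric and its applications to time-periodic
solutions}, J. Math. Phys. {\bf 47} (2006), 102503.

\end{thebibliography}
\end{document}
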